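\documentclass[centertags,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
 {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bfseries}}
\makeatother

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\dd}{{\rm d}}
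\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title{Existence of deformation data and the strong accessory parameter problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every admissible signature is the signature of a deformation datum, in every genus and every positive characteristic. For rigid signatures we count the deformation data by a product formula. As a consequence, we determine, for all odd $p$, any number of singularities and all local exponents, which strengths occur for second order Fuchsian equations with nilpotent but nonzero $p$-curvature.\\[2ex]
2020 Mathematics Subject Classification: Primary 14H30, 12H20
\end{abstract}

Let $L$ be a second order Fuchsian operator on $\PP^1$ in characteristic $p>2$, with $r$ singularities, whose $p$-curvature is nilpotent and nonzero. Once $L$ is normalized, its basic invariants are its local exponents $\ba\in\FF_p^r$ and the least degree $d$ of a polynomial solution. Instead of $d$ one often uses the {\sl strength} $n=(p-1)(r-2)-2d$. The {\sl strong accessory parameter problem} of Bouw (\cite{Bouw}) asks when the space $\N_{0,r}(\ba;n)$ of such operators is nonempty, and what the dimensions of its components are. Bouw settles the case where $\ba=0$ and $p>r-2$: the strengths which occur are the multiples of $2p$ between $0$ and $(p-1)(r-2)$ (\cite[Theorem 4.10]{Bouw}).

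This question is part of a more general one. An operator as above gives rise to a {\sl deformation datum}, that is, a logarithmic differential form on a tame cyclic cover which is an eigenvector of the Galois group. Deformation data govern the bad reduction of Galois covers. They have a ramification invariant $\sigma_x$ at each point of the base curve, and the collection of these invariants is the {\sl signature}. Bouw and Wewers (\cite[\S 1]{indi}) pose the problem of finding deformation data with a given signature. The strong accessory parameter problem corresponds to the signatures which occur for singularities in general position. Other signatures force the singularities into special position, and may leave no moduli at all.

Several cases are known. Mochizuki studies generic marked curves in terms of indigenous bundles; he proves smoothness results, and gives a combinatorial description by means of totally degenerate curves (\cite{Mochizuki1}, \cite[Chapters II and V]{Mochizuki2}). Wewers determines the special deformation data with four critical points (\cite[\S 3.5]{special}), and Bouw and Wewers consider data with four singularities (\cite{indi}). Bouw, Wewers and Zapponi treat the forms with a single zero which are needed for the local lifting problem (\cite{BWZ}); see \cite{residues} for a recent count of forms with a single zero, prescribed residues and at most $p$ poles.

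\bigskip\noindent
In this paper we solve the existence problem for all signatures. The ground field $k$ is algebraically closed, of any characteristic $p>0$.

\bigskip\noindent{\bf Theorem \ref{mainthm}}\ {\sl Let $2g-2+r>0$ and let $n_1,\ldots,n_r$ be integers. There exists a deformation datum on some marked curve $(X;x_1,\ldots,x_r)$ of genus $g$, with $\sigma_{x_i}=n_i/(p-1)$ and $\sigma_x=1$ at all other points, if and only if
\[
\sum_i n_i=(p-1)(2g-2+r)
\]
and each $n_i$ is either zero, or positive and prime to $p$.}

\bigskip\noindent
The moduli stack of these data is smooth of dimension $3g-3+r-\sum s_i$, where $s_i=\lfloor n_i/p\rfloor$. When this dimension is zero, we also find the number of points.

\bigskip\noindent{\bf Theorem \ref{countthm}}\ {\sl Suppose, in addition, that $g=0$ and $\sum s_i=r-3$. Then the number of deformation data with these invariants is
\[
\frac{(r-3)!}{s_1!\cdots s_r!}\ \prod_{i=1}^r\prod_{j=1}^{s_i}(n_i-pj).
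\]}

\noindent
This includes the special deformation data which describe the reduction of three point covers (Example \ref{specialexa}). Returning to differential equations, we obtain the following. Here $t_i\in\{0,\ldots,p-1\}$ is the representative of $-\alpha_i$.

\bigskip\noindent{\bf Theorem \ref{accthm}}\ {\sl Let $p>2$, $r\geq3$ and $\ba\in\FF_p^r$ be arbitrary. Then $\N_{0,r}(\ba;n)$ is nonempty if and only if $n$ is even, $n\equiv\sum t_i\pmod p$ and
\[
\sum_i t_i\leq n\leq(p-1)(r-2).
\]
In this case it is smooth of dimension $r-3$, and on a dense open subset all spikes are simple.}

\bigskip\noindent
Thus the necessary conditions of \cite[Lemma 4.3]{Bouw} are always sufficient. For $\ba=0$ the last sentence of the theorem is due to Mochizuki; for general $\ba$ it confirms an expectation of \cite[\S 4.4]{Bouw}. We do not treat the degree of $\N_{0,r}(\ba;n)$ over $\M_{0,r}$.

The proof has three steps. In \S\ref{rigidsec} we show that the equations of a rigid deformation datum extend to $\Mb_{0,r}$ and have no solution on the boundary. The number of solutions is then an intersection number of $\psi$-classes, and is positive. In \S\ref{gluesec} we glue deformation data along projective lines carrying exact differentials. The pattern of logarithmic and exact forms used here comes from Henrio's Hurwitz trees (\cite{Henrio}; see also \cite{Hippold}). Gluing at points with $\sigma=0$ is due to Mochizuki, and is the reduction step of \cite{Bouw}. In \S\ref{existsec} we show by a combinatorial argument that every signature of genus zero is obtained by gluing rigid ones, and we reduce the case of positive genus to this.

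\section{Deformation data}\label{ddsec}
In \S\ref{defsec} we describe deformation data as $(p-1)$-differentials on the base curve, following \cite[\S 4.3]{indi}. In \S\ref{defosec} we study their infinitesimal deformations.

\subsection{Definitions}\label{defsec}
Let $X$ be a smooth, projective, connected curve over $k$. A {\sl deformation datum} on $X$ consists of a connected Galois cover $Z\to X$ of smooth curves and a nonzero form $\omega=\dd f/f$ on $Z$, such that the Galois group $H$ acts on $\omega$ through an injective character $H\to\FF_p^\times$. We consider deformation data up to isomorphism, and up to multiplying $\omega$ by an element of $\FF_p^\times$. For $z\in Z$ above $x\in X$ one puts $\sigma_x=(\ord_z\omega+1)/|H_z|$.

By a {\sl $(p-1)$-differential} we mean a nonzero rational section $\eta$ of $\Omega_X^{\otimes(p-1)}$. Choose a coordinate $x$, put $D=\partial/\partial x$, and write $\eta=v^{-1}(\dd x)^{p-1}$. We define
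\[
\kappa(\eta)=-D^{p-1}v,\qquad n_y(\eta)=\ord_y\eta+p-1\quad(y\in X).
\]
The function $\kappa(\eta)$ does not depend on $x$. Indeed, let $F:X\to X'$ be the relative Frobenius. Then $\eta^{-1}$ is a rational section of $\Omega_X\otimes F^*\T_{X'}$, where $\T$ denotes the tangent sheaf, and $\kappa(\eta)$ is the function on $X'$ obtained from it by the Cartier operator. This description applies to smooth curves over any $k$-algebra. If $c$ is invertible and $Dc=0$, then $\kappa(c\eta)=c^{-1}\kappa(\eta)$.

We call $\eta$ {\sl logarithmic} if $\kappa(\eta)=1$, and {\sl exact} if $\kappa(\eta)=0$.

\begin{lem}\label{dictlem}
The rule $\eta=\omega^{\otimes(p-1)}$ is a bijection between deformation data on $X$ and logarithmic $(p-1)$-differentials on $X$. We have $n_y(\eta)=(p-1)\sigma_y$.
\end{lem}

\begin{proof}
By Kummer theory, pairs $(Z,\omega)$ with the required Galois action correspond to $(p-1)$-differentials $v^{-1}(\dd x)^{p-1}$: adjoin $z$ with $z^{p-1}=v^{-1}$ and put $\omega=z\,\dd x$. Cartier's criterion says that $\omega$ is logarithmic if and only if $D^{p-1}z=-z^p$. Since $z=z^pv$, this means that $D^{p-1}v=-1$. The last statement is the usual formula for the order of a differential under tame pullback.
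\end{proof}

Put $\theta=xD$. The operator identity $D^{p-1}x^{p-1}=\theta^{p-1}-1$ shows that
\begin{equation}\label{kappaeq}
\kappa(\eta)=(1-\theta^{p-1})w\qquad\text{if}\quad\eta=w^{-1}(\dd x/x)^{p-1}.
\end{equation}
Suppose that $x$ is a local parameter at $y$. Then $\ord_yw=-n_y(\eta)$, and $\kappa(\eta)$ is the part of the Laurent series of $w$ with exponents divisible by $p$. Hence, if $\eta$ is logarithmic, either $n_y(\eta)=0$ and $w(y)=1$, or $n_y(\eta)$ is positive and prime to $p$.

\begin{defn}\label{sigdef}
Let $2g-2+r>0$. An {\sl admissible signature} of genus $g$ is a tuple $\bn=(n_1,\ldots,n_r)$ of nonnegative integers with sum $(p-1)(2g-2+r)$, each of which is zero or prime to $p$. We write
\[
n_i=ps_i+t_i,\quad 0\leq t_i\leq p-1,\qquad \delta=3g-3+r-\sum_is_i.
\]
We denote by $\DD_g(\bn)$ the stack of smooth marked curves $(X;x_1,\ldots,x_r)$ of genus $g$, together with a generator $\eta$ of $\Omega_X^{\otimes(p-1)}(-\sum(n_i-p+1)x_i)$ such that $\kappa(\eta)=1$.
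\end{defn}

This stack is representable and of finite type over $\M_{g,r}$. Its $k$-points are the deformation data with invariants $\sigma_{x_i}=n_i/(p-1)$. In contrast with \cite{Bouw}, we mark all critical points, including the supersingular ones. We also allow $n_i=p-1$, so the condition $2g-2+r>0$ is no restriction.

\subsection{Infinitesimal deformations}\label{defosec}
Let $U/k$ be a smooth curve with distinct marked points $x_i$. Let $\eta$ be a $(p-1)$-differential with divisor $\sum(n_i-p+1)x_i$, where $n_i\geq0$. Put $E=\sum x_i$ and $S=\sum\lfloor n_i/p\rfloor F(x_i)$. Consider the sequence of $\OO_{U'}$-modules
\begin{equation}\label{seqeq}
0\to\K\to F_*\T_U(-E)\stackrel{\ell}{\longrightarrow}F_*\OO_U\stackrel{\gamma}{\longrightarrow}\OO_{U'}(S)\to0,
\end{equation}
where $\ell(\xi D)=v^{-1}D(\xi v)$, $\gamma(f)=-D^{p-1}(fv)$ and $\K=\ker\ell$. The map $\ell$ is the Lie derivative of $\eta^{-1}$, divided by $\eta^{-1}$. Multiplying $\eta^{-1}$ by $1+\epsilon f$ adds $\epsilon\gamma(f)$ to $\kappa(\eta)$.

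The sequence (\ref{seqeq}) is exact. To see this, complete at a point, and multiply by $v$ at an unmarked point, or by $w$ at a marked point. The maps $\ell$ and $\gamma$ become, respectively,
\begin{gather*}
k[[x]]\xrightarrow{\ D\ }k[[x]]\xrightarrow{-D^{p-1}}k[[x^p]],\\
x^{-n_i}k[[x]]\xrightarrow{\ \theta\ }x^{-n_i}k[[x]]\xrightarrow{1-\theta^{p-1}}x^{-p\lfloor n_i/p\rfloor}k[[x^p]],
\end{gather*}
and exactness is checked on monomials.

Let $R$ be a local artinian $k$-algebra with residue field $k$, and let $c\in R$. A {\sl $c$-lift} of $(U,x_i,\eta)$ is a lift of the marked curve to $R$, together with a lift $\tilde\eta$ of $\eta$ which has divisor $\sum(n_i-p+1)x_i$ and satisfies $\kappa(\tilde\eta)=c$. We allow $c$ to be a nonunit, in which case $\eta$ is exact.

\begin{lem}\label{liftlem}
Suppose that $U$ is affine. Let $R\to\bar R=R/(\epsilon)$ be a small extension, let $c\in R$, and suppose given a $\bar c$-lift over $\bar R$.
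\begin{itemize}
\item[(a)] It extends to a $c$-lift over $R$.
\item[(b)] Any two extensions are isomorphic, by an isomorphism which is the identity over $\bar R$. The group of such automorphisms of one extension is $H^0(U',\K)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $U$ is affine, we may extend the marked curve to $R$, and extend the differential to some $\tilde\eta$ with the required divisor. By (\ref{kappaeq}), $\kappa(\tilde\eta)-c$ is a section of the lift of $\OO_{U'}(S)$. It vanishes over $\bar R$, so it equals $\epsilon h$ with $h\in H^0(U',\OO_{U'}(S))$. Write $h=\gamma(f)$ and multiply $\tilde\eta^{-1}$ by $1-\epsilon f$. This proves (a).

Given two extensions, we may identify the underlying marked curves. The inverses of the two differentials then differ by a factor $1+\epsilon f$ with $\gamma(f)=0$. The isomorphisms between them correspond to the vector fields in $\ell^{-1}(f)$. Hence (b) follows from (\ref{seqeq}).
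\end{proof}

The next proposition is a version of results of Wewers (\cite{cotang}) and Bouw (\cite[Theorem 3.5]{Bouw}).

\begin{prop}\label{smoothprop}
The stack $\DD_g(\bn)$ is smooth of dimension $\delta$ at each of its points.
\end{prop}

\begin{proof}
By Lemma \ref{liftlem} with $c=1$, the obstructions lie in $H^2(X',\K)=0$ and the tangent space is $H^1(X',\K)$. We have $H^0(X',\K)\subset H^0(X,\T_X(-E))=0$. Therefore (\ref{seqeq}) gives
\[
h^1(\K)=-\chi(\T_X(-E))+\chi(\OO_X)-\chi(\OO_{X'}(S))=3g-3+r-\deg S.\qedhere
\]
\end{proof}

\section{Rigid deformation data}\label{rigidsec}
In this section we count the deformation data of genus zero which have no moduli. For an admissible signature of genus zero we put $a_i=t_i+1\in\{1,\ldots,p\}$. The relation $\sum n_i=(p-1)(r-2)$ becomes
\begin{equation}\label{suma}
\sum_{i=1}^ra_i=p(\delta+1)+2.
\end{equation}
As $r\geq3$, it follows that $\delta\geq0$. We call $\bn$ {\sl rigid} if $\delta=0$.

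\subsection{A bound on orders of vanishing}
Let $y_1,\ldots,y_m\in\PP^1(k)$ be distinct, with $m\geq3$, and let $a_1,\ldots,a_m$ be positive integers with sum $p+2$. In particular, $a_j\leq p$. For a fixed index $j$, choose a coordinate $x$ with $y_j=\infty$, put $T=1/x$, and expand
\begin{equation}\label{Aeq}
\prod_{l\neq j}(1-y_lT)^{-a_l}=\sum_{\nu\geq0}A_{j,\nu}T^\nu.
\end{equation}
Let $e_j$ be the infimum of the integers $e\geq0$ with $A_{j,\,a_j-1+pe}\neq0$.

\begin{lem}\label{boundlem}
The numbers $e_j$ are finite and independent of the coordinates, and $\sum_je_j\leq m-3$.
\end{lem}

\begin{proof}
Consider the $(p-1)$-differentials $\eta$ whose divisor is congruent to $\sum a_ly_l$ modulo $p$. Any two of them differ by a $p$th power, so $h=\kappa(\eta)\eta$ does not depend on $\eta$. In a coordinate with $y_j=\infty$ we may take
\[
\eta=v^{-1}(\dd x)^{p-1},\qquad v=\prod_{l\neq j}(x-y_l)^{-a_l}.
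\]

We first show that $h\neq0$. The function $v$ vanishes at $\infty$ to order $A=p+2-a_j\leq p+1$, and its poles have order at most $p$. Suppose that $D^{p-1}v=0$. Then the partial fraction expansion of $v$ has no terms of order one. Integrating it termwise gives $v=DG$, where $G$ is a rational function with $G(\infty)=0$ and
\[
\deg G=\sum_{l\neq j}(a_l-1)\leq A-2<p.
\]
The order of $G$ at $\infty$ lies between $1$ and $A-2$, and so is prime to $p$. Hence $DG$ vanishes at $\infty$ to order at most $A-1$, a contradiction.

Now $\eta=w^{-1}(\dd T/T)^{p-1}$ with $w=T^{2p+1-a_j}\sum_\nu A_{j,\nu}T^\nu$. By (\ref{kappaeq}),
\begin{equation}\label{kappaAeq}
\kappa(\eta)=\sum_{e\geq0}A_{j,\,a_j-1+pe}\,T^{p(e+2)}.
\end{equation}
It follows that $e_j$ is finite and that $n_{y_j}(h)=a_j-1+pe_j$. Since $h$ is regular away from the $y_l$, we get
\[
p+2-m+p\sum_je_j=\sum_jn_{y_j}(h)\leq(p-1)(m-2).
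\]
This is the required inequality.
\end{proof}

Lemma \ref{boundlem} prevents rigid deformation data from degenerating. It plays a role similar to that of \cite[Theorem A]{special} for special covers.

\subsection{The number of rigid deformation data}
Let $\LL_i$ be the cotangent line bundle at the $i$th marked point on $\Mb_{0,r}$, and let $\psi_i=c_1(\LL_i)$. For $\sum s_i=r-3$ one has the well-known formula (\cite{Witten})
\begin{equation}\label{psieq}
\int_{\Mb_{0,r}}\psi_1^{s_1}\cdots\psi_r^{s_r}=\frac{(r-3)!}{s_1!\cdots s_r!}.
\end{equation}
It holds in every characteristic, as $\Mb_{0,r}$ is smooth and projective over $\ZZ$.

\begin{thm}\label{countthm}
Let $\bn$ be a rigid admissible signature. Then $\DD_0(\bn)$ consists of
\[
\frac{(r-3)!}{s_1!\cdots s_r!}\ \prod_{i=1}^r\prod_{j=1}^{s_i}(n_i-pj)
\]
reduced points. In particular, it is nonempty.
\end{thm}

\begin{proof}
Fix $i$, and an auxiliary index $i'\neq i$. For $l\neq i,i'$, a stable marked curve of genus zero has a unique section of its dualizing sheaf with simple poles at $x_l$ and $x_{i'}$, of residues $1$ and $-1$. Evaluating it at $x_i$ defines a section $y_l$ of $\LL_i$. (These sections define Kapranov's morphism $\Mb_{0,r}\to\PP^{r-3}$, see \cite{Kapranov}.) We put $y_{i'}=0$.

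The sections $y_l$ have the following meaning. Contract the curve onto the component $C$ which contains $x_i$. Choose a coordinate $x$ on $C$ such that $x_i=\infty$ and the image of $x_{i'}$ is $0$. With respect to the basis $\dd x/x^2$ of the cotangent line, $y_l$ is the coordinate of the image of $x_l$.

Formula (\ref{Aeq}) defines $A_{i,\nu}$ as a form of degree $\nu$ in the $y_l$, hence as a section of $\LL_i^{\otimes\nu}$. Let $Y\subset\Mb_{0,r}$ be the common zero scheme of the $r-3$ sections
\begin{equation}\label{sectionseq}
A_{i,\,t_i+pe},\qquad 1\leq i\leq r,\quad 0\leq e<s_i.
\end{equation}

We claim that $Y$ does not meet the boundary. Take a stable curve in $Y$, and a component $C$ with $m_C$ special points. Give each special point of $C$ the sum of the weights $a_l$ of the marked points which are contracted to it. These weights are positive, and by (\ref{suma}) their sum is $p+2$. At a marked point $x_i\in C$, the invariant of Lemma \ref{boundlem} is at least $s_i$. Hence $\sum_{x_i\in C}s_i\leq m_C-3$. Summing over the components, we find
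\[
r-3=\sum_is_i\leq\sum_C(m_C-3)=r-3-\#\{\text{nodes}\}.
\]
This proves the claim.

Next we show that $Y\simeq\DD_0(\bn)$ as schemes. Consider a point of $\M_{0,r}$ with values in a local $k$-algebra $R$. There is a $(p-1)$-differential $\eta_0$ on $\PP^1_R$ with divisor $\sum(n_l-p+1)x_l$, unique up to $R^\times$. The function $\kappa(\eta_0)$ is regular away from the marked points. In a coordinate with $x_i=\infty$ we may take
\[
\eta_0=\prod_{l\neq i}(x-x_l)^{a_l+p(s_l-1)}\,(\dd x)^{p-1}.
\]
Since $\sum_{l\neq i}(1-s_l)=s_i+2$, the identity (\ref{kappaAeq}) shows that $\kappa(\eta_0)$ is a unit of $R[[T]]$ times
\[
\sum_{e\geq0}A_{i,\,t_i+pe}\,T^{p(e-s_i)}.
\]
Therefore our point lies in $Y(R)$ if and only if $\kappa(\eta_0)$ has no poles, that is, $\kappa(\eta_0)\in R$. In that case $\kappa(\eta_0)$ is a unit, by the finiteness statement of Lemma \ref{boundlem}, and $\kappa(\eta_0)\eta_0$ is the unique logarithmic multiple of $\eta_0$. Conversely, if $\eta_0$ has a logarithmic multiple by an element of $R^\times$, then $\kappa(\eta_0)\in R$.

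By Proposition \ref{smoothprop}, the scheme $Y$ is now finite and reduced, or empty. Its cardinality is therefore the intersection number of the line bundles in (\ref{sectionseq}), namely
\[
\prod_i\prod_{e=0}^{s_i-1}(t_i+pe)\cdot\int\psi_1^{s_1}\cdots\psi_r^{s_r}.
\]
The formula follows from (\ref{psieq}). The number is positive because admissibility implies that $t_i>0$ whenever $s_i>0$.
\end{proof}

\begin{exa}\label{specialexa}
(a) The special deformation data of \cite{special} have $\sigma_i<1$ for $i\leq3$ and $1<\sigma_i<2$ for $i>3$. Here $s_i=0$ for $i\leq3$ and $s_i=1$ for $i>3$. Hence the number of special deformation data with labeled critical points and given signature is
\[
(r-3)!\prod_{i>3}\big((p-1)\sigma_i-p\big).
\]
For $r=4$ this is the count of \cite[\S 3.5]{special}.

(b) For $p>3$ and $\bn=(0,0,0,0,3(p-1))$ the theorem gives $(p-3)(2p-3)$. This may be checked directly. We are counting forms $\sum_{i\leq4}\rho_i\,\dd x/(x-x_i)$ with $\rho_i\in\FF_p^\times$ and $\sum\rho_i=\sum\rho_ix_i=\sum\rho_ix_i^2=0$. Up to scaling there are $p^2-3p+3$ choices of $\rho$, each with two solutions up to affine transformations. One solution degenerates for each partition of the $\rho_i$ into two pairs of sum zero. This leaves $2(p^2-3p+3)-3(p-1)=(p-3)(2p-3)$ forms.
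\end{exa}

\section{Gluing}\label{gluesec}
In \S\ref{smoothingsec} we construct deformation data from logarithmic and exact differentials on the components of a nodal curve. The exact differentials which we need are constructed in \S\ref{exactsec}.

\subsection{Smoothing a nodal curve}\label{smoothingsec}
Let $\bn$ be an admissible signature of genus $g$. Let $X_0$ be a connected projective nodal curve of arithmetic genus $g$ whose irreducible components are smooth, with distinct smooth marked points $x_1,\ldots,x_r$.

\begin{prop}\label{glueprop}
Suppose that each component $C$ of $X_0$ carries a $(p-1)$-differential $\eta_C$ which is logarithmic or exact, has no zeros or poles away from the nodes and marked points, and satisfies $n_{x_i}(\eta_C)=n_i$ for $x_i\in C$. Suppose that, for every node $y$, the two components $C_1,C_2$ through $y$ can be ordered so that one of the following holds.
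\begin{itemize}
\item[(i)] Both $\eta_{C_1}$ and $\eta_{C_2}$ are logarithmic, and $n_y(\eta_{C_1})=n_y(\eta_{C_2})=0$.
\item[(ii)] $\eta_{C_1}$ is logarithmic, $\eta_{C_2}$ is exact, and $n_y(\eta_{C_1})=-n_y(\eta_{C_2})>0$.
\end{itemize}
Then $\DD_g(\bn)$ is nonempty.
\end{prop}

\begin{proof}
We may assume that there is a node. Let $R=k[[\pi]]$, and let $N>0$ be a common multiple of the integers $n_y(\eta_{C_1})$ occurring in (ii). Put $c_C=1$ if $\eta_C$ is logarithmic, and $c_C=\pi^N$ if $\eta_C$ is exact. The complement $U_C$ of the nodes in $C$ is affine. By repeated use of Lemma \ref{liftlem}.(a), we obtain a formal $c_C$-lift $(\mathfrak U_C,x_i,\tilde\eta_C)$ of $(U_C,x_i,\eta_C)$ over $R$.

We now construct a model near a node $y$. Put $n=n_y(\eta_{C_1})$. For $j=1,2$, choose an affine neighborhood $V_j\subset C_j$ of $y$ containing no other special point, with an \'etale coordinate $z_j$ which vanishes only at $y$. Write
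\[
\eta_{C_j}=w_j^{-1}(\dd z_j/z_j)^{p-1},\qquad w_1=z_1^{-n}f_1,\quad w_2=z_2^{n}f_2,
\]
where $f_j$ is a unit on $V_j$. We may assume that $f_1(y)=f_2(y)=1$. In case (i) this is automatic, and in case (ii) we rescale $z_1$ and $z_2$.

Put $e=1$ in case (i) and $e=N/n$ in case (ii). In both cases $c:=\pi^{en}$ equals $c_{C_2}$. Let $\mathfrak V_y$ be the $\pi$-adic completion of the subscheme
\[
z_1z_2=\pi^e
\]
of $V_1\times V_2\times\Spec R$. It is flat over $R$, and its special fiber is the neighborhood $V_1\cup V_2$ of $y$ in $X_0$. The function $f=f_1+f_2-1$ restricts to $f_j$ on $V_j$, so it is a unit on $\mathfrak V_y$. Define
\[
\eta_y=w^{-1}(\dd z_1/z_1)^{p-1},\qquad w=z_1^{-n}f=w_1+c^{-1}w_2-z_1^{-n}.
\]
The derivation $\theta$ dual to $\dd z_1/z_1=-\dd z_2/z_2$ acts as $z_1\partial/\partial z_1$ on functions from $V_1$, and as $-z_2\partial/\partial z_2$ on functions from $V_2$. Apply $1-\theta^{p-1}$ to the three terms of $w$. In case (i) we get $1+1-1$. In case (ii) we get $1+0-0$, because $n$ is prime to $p$. So $\kappa(\eta_y)=1$.

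It follows that $\eta_y$ is a $1$-lift of $\eta_{C_1}$ over $V_1-\{y\}$. Likewise,
\[
c^{-1}\eta_y=z_2^{-n}f^{-1}(\dd z_2/z_2)^{p-1}
\]
is a $c$-lift of $\eta_{C_2}$ over $V_2-\{y\}$. Applying Lemma \ref{liftlem}.(b) modulo successive powers of $\pi$, we identify the part of $\mathfrak V_y$ over $V_j-\{y\}$ with the corresponding open part of $\mathfrak U_{C_j}$, in such a way that $\eta_y=c_{C_j}\tilde\eta_{C_j}$.

The neighborhoods of different nodes overlap only inside the disjoint sets $U_C$, where we identify them through $\mathfrak U_C$. Hence the pieces glue to a flat formal curve with special fiber $X_0$. By Grothendieck's existence theorem, it is the completion of a projective marked curve $X/R$. The generic fiber of $X$ is smooth and geometrically connected of genus $g$.

The differentials $\eta_y$ and $c_C\tilde\eta_C$ glue to a global section $\eta$ of the line bundle $\omega_{X/R}^{\otimes(p-1)}(-\sum(n_i-p+1)x_i)$, where $\omega_{X/R}$ is the dualizing sheaf. In each chart, $\eta$ is a generator times a divisor of $\pi^N$. Therefore $\eta$ generates this bundle on the generic fiber. The equality $\kappa(\eta)=1$ holds because it holds in the completion. We have found a $k((\pi))$-point of $\DD_g(\bn)$. Since this stack is of finite type, it also has a $k$-point.
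\end{proof}

\subsection{Exact differentials with three or four critical points}\label{exactsec}
The next lemma provides all the exact components which we use.

\begin{lem}\label{exactlem}
Let $m\in\{3,4\}$ and let $\nu_1,\ldots,\nu_m$ be integers with sum $(p-1)(m-2)$. Define $a_j\in\{1,\ldots,p\}$ by $a_j\equiv\nu_j+1\pmod p$. Suppose that $\sum a_j=2p+2$. If $m=4$, suppose moreover that $2\leq a_j\leq p-1$ for all $j$. Then there are distinct points $y_1,\ldots,y_m\in\PP^1$ and an exact $(p-1)$-differential $\eta$ with $n_{y_j}(\eta)=\nu_j$ and no other zeros or poles.
\end{lem}

\begin{proof}
Put $\lambda_j=p-a_j$ and $y_m=\infty$. For any choice of the points, there is a differential $v^{-1}(\dd x)^{p-1}$ with the required divisor. Up to a $p$th power, $v$ equals the polynomial $v_0=\prod_{j<m}(x-y_j)^{\lambda_j}$. We need $D^{p-1}v_0=0$. If $m=3$, this holds because $\deg v_0\leq\sum\lambda_j=p-2$.

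Let $m=4$. Then $\sum\lambda_j=2p-2$ and $1\leq\lambda_j\leq p-2$. Renumber so that $\lambda_3\leq\lambda_2\leq\lambda_1\leq\lambda_4$, and put $M=p-1-\lambda_4$. We have
\[
1\leq M\leq\lambda_2,\qquad\lambda_2+\lambda_3\leq p-1.
\]
Take $(y_1,y_2,y_3)=(0,1,z)$. Since $\deg v_0=p-1+M<2p-1$, we only need the coefficient of $x^{p-1}$ in $v_0$ to vanish. Up to sign, it is
\[
\Phi(z)=\sum_j\binom{\lambda_3}{j}\binom{\lambda_2}{M-j}z^j.
\]
By the inequalities above, $\Phi(0)=\binom{\lambda_2}{M}$, $\Phi(1)=\binom{\lambda_2+\lambda_3}{M}$ and $\Phi'(0)=\lambda_3\binom{\lambda_2}{M-1}$ are nonzero in $k$. So $\Phi$ has a root different from $0$ and $1$.
\end{proof}

\section{The existence theorem}\label{existsec}
We now combine Theorem \ref{countthm} with Proposition \ref{glueprop}. The main work is in genus zero (\S\ref{zerosec}). The general case follows by induction on the genus (\S\ref{genussec}).

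\subsection{Genus zero}\label{zerosec}
Let $\bn$ be an admissible signature of genus zero. Recall that $a_i=t_i+1$, and put $b_i=1-s_i\leq1$. For $A\subset\{1,\ldots,r\}$ we write $a(A)=\sum_{i\in A}a_i$ and $b(A)=\sum_{i\in A}b_i$. On the full index set these sums are $p(\delta+1)+2$ and $\delta+3$. Define
\[
\nu(A)=(p-1)(|A|-1)-\sum_{i\in A}n_i=p\,b(A)-a(A)-(p-1).
\]
Then
\[
\nu(\{i\})=-n_i,\qquad\nu(A^c)=-\nu(A),\qquad1-\nu(A)\equiv a(A)\pmod p.
\]
In particular, $\nu(A)>0$ implies that $|A|\geq2$. Let $\bn_A$ be the tuple formed by the $n_i$ with $i\in A$, followed by $\nu(A)$. If $|A|\geq2$ and $\nu(A)$ is zero, or positive and prime to $p$, then $\bn_A$ is an admissible signature of genus zero.

We call $A$ a {\sl block} if either $A=\{i\}$ with $a_i\geq2$, or $b(A)\geq2$ and $a(A)\leq p$. Every block satisfies $2\leq a(A)\leq p$. For a block of the second kind, $\nu(A)$ is positive and prime to $p$.

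\begin{lem}\label{reducelem}
Assume that $\DD_0(\bn')$ is nonempty for all admissible $\bn'$ with fewer than $r$ entries. Then $\DD_0(\bn)$ is nonempty in each of the following cases.
\begin{itemize}
\item[(a)] There is a set $A$ with $2\leq|A|\leq r-2$ and $\nu(A)=0$.
\item[(b)] There are two disjoint blocks whose union $I$ satisfies $b(I)\leq2$ and $a(I)\geq p+2$.
\item[(c)] There are three disjoint blocks, each with $a\leq p-1$, whose union $I$ satisfies $b(I)\leq2$ and $p+3\leq a(I)\leq2p$.
\end{itemize}
\end{lem}

\begin{proof}
In case (a), take points of $\DD_0(\bn_A)$ and $\DD_0(\bn_{A^c})$, join the two curves at their last marked points, and apply Proposition \ref{glueprop}.

In cases (b) and (c) we have $\nu(I)\leq2p-(p+2)-(p-1)<0$. Hence $\nu(I^c)>0$. Moreover, $a(I^c)$ is congruent modulo $p$ to $2p+2-a(I)$. This number lies in $\{2,\ldots,p\}$ in case (b), and in $\{2,\ldots,p-1\}$ in case (c). In particular, $\nu(I^c)$ is prime to $p$.

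The blocks and $I^c$ form a partition $A_1,\ldots,A_m$ of the index set, with $m=3$ or $m=4$. The integers $\nu_j=-\nu(A_j)$ have sum $(p-1)(m-2)$, and $\nu_j+1\equiv a(A_j)\pmod p$. So they satisfy the hypotheses of Lemma \ref{exactlem}. Let $(\PP^1;y_1,\ldots,y_m)$ be the resulting curve, with its exact differential.

If $A_j=\{i\}$, then $\nu_j=n_i$, and we put $x_i=y_j$. Otherwise $\nu(A_j)$ is positive and prime to $p$, and $\bn_{A_j}$ is admissible with $|A_j|+1<r$ entries. We choose a point of $\DD_0(\bn_{A_j})$ and attach its last marked point to $y_j$. All nodes of the curve so obtained are of type (ii), and Proposition \ref{glueprop} applies.
\end{proof}

\begin{prop}\label{zeroprop}
The stack $\DD_0(\bn)$ is nonempty for every admissible signature $\bn$ of genus zero.
\end{prop}

\begin{proof}
We use induction on $r$. By Theorem \ref{countthm} we may assume that $\delta\geq1$. Let $J=\{i\mid b_i=1\}$. Then $r\geq|J|\geq\delta+3\geq4$. We show that one of the cases of Lemma \ref{reducelem} occurs.

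\smallskip\noindent{\sl Step 1: pairs.} If $a_i+a_j\geq p+2$ for some $i\neq j$, then (b) holds for the blocks $\{i\}$ and $\{j\}$. If $a_i+a_j=p+1$ for distinct $i,j\in J$, then $\nu(\{i,j\})=0$ and (a) holds. We may therefore assume that, for $i\neq j$,
\begin{equation}\label{paireq}
a_i+a_j\leq p+1,\qquad\text{and}\qquad a_i+a_j\leq p\ \text{ if }i,j\in J.
\end{equation}
Averaging over pairs gives
\begin{equation}\label{averageeq}
a(A)\leq p|A|/2\qquad\text{for all }A\subset J\text{ with }|A|\geq2.
\end{equation}
If all indices were in $J$, we would have $r=\delta+3$ and $p(\delta+1)+2\leq p(\delta+3)/2$, which is false for $\delta\geq1$. So there is an index outside $J$. Choose an index $o$ for which $b_o$ is minimal, and write $b_o=-K$ with $K\geq0$. Since $s_o>0$, admissibility gives $a_o\geq2$. Thus $\{o\}$ is a block.

\smallskip\noindent{\sl Step 2: a chain of subsets.} We build an increasing chain of sets $A$ with
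\[
o\notin A,\qquad2\leq b(A)\leq K+2.
\]
The first set consists of two elements of $J$. Given $A$, let $A^*$ be the complement of $A\cup\{o\}$. Then
\[
b(A^*)=\delta+3+K-b(A)\geq\delta+1,
\]
so $A^*$ meets $J$. If $b(A)<K+2$, we add to $A$ an element of $A^*\cap J$. If $b(A)=K+2$ and $A^*\not\subset J$, we add an element $i\in A^*-J$; this is allowed because $-K\leq b_i\leq0$.

The process stops when $b(A)=K+2$ and $A^*\subset J$. At that point $|A^*|=\delta+1\geq2$, and (\ref{averageeq}) gives
\[
a(A)+a_o\geq p(\delta+1)+2-p(\delta+1)/2\geq p+2.
\]

\smallskip\noindent{\sl Step 3: conclusion.} Let $A$ be the first member of the chain with $a(A)+a_o\geq p+2$. Put $I=A\cup\{o\}$, and note that $b(I)\leq2$. If $a(A)\leq p$, then $A$ is a block and (b) holds.

Suppose that $a(A)\geq p+1$. By (\ref{paireq}), $A$ is not the first set of the chain. So $A=A'\cup\{i\}$, where $A'$ is the preceding set and $a(A')+a_o\leq p+1$. As $a(A')\geq2$ and $a_o\geq2$, both numbers are at most $p-1$. Using (\ref{paireq}) once more, we get
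\[
2\leq p+1-a(A')\leq a_i\leq p+1-a_o\leq p-1.
\]
Hence $A'$, $\{i\}$ and $\{o\}$ are blocks with $a\leq p-1$. Finally,
\[
p+3\leq a(A)+a_o=a(I)=\big(a(A')+a_o\big)+a_i\leq2p.
\]
So (c) holds.
\end{proof}

\subsection{Arbitrary genus}\label{genussec}
We can now prove the main result.

\begin{thm}\label{mainthm}
Let $2g-2+r>0$. There exists a deformation datum on a marked curve of genus $g$, with $\sigma_{x_i}=n_i/(p-1)$ and no other critical points, if and only if $\bn$ is admissible. In that case $\DD_g(\bn)$ is nonempty and smooth of dimension $3g-3+r-\sum\lfloor n_i/p\rfloor$.
\end{thm}

\begin{proof}
Admissibility is necessary by the discussion after (\ref{kappaeq}), and because $\Omega_X^{\otimes(p-1)}$ has degree $(p-1)(2g-2)$. In view of Proposition \ref{smoothprop}, it remains to prove nonemptiness. We use induction on $g$, starting from Proposition \ref{zeroprop}. Let $g\geq1$.

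If all $n_i\leq p-1$, then $g=1$ and all $n_i=p-1$. An ordinary elliptic curve has a nonzero regular logarithmic form, which gives a point of $\DD_1(\bn)$.

Otherwise we may assume that $n_1>p$. Then $t_1\geq1$, and
\[
\bn'=(1,\ n_1-p,\ n_2,\ldots,n_r)
\]
is admissible of genus $g-1$. Choose a point of $\DD_{g-1}(\bn')$. The integers $(n_1,-1,p-n_1)$ satisfy the hypotheses of Lemma \ref{exactlem}, since the associated weights are $t_1+1$, $p$ and $p+1-t_1$. Let $(\PP^1;y_1,y_2,y_3)$ be the curve given by that lemma. We put $x_1=y_1$, and attach $y_2$ and $y_3$ to the first two marked points of the curve of genus $g-1$. The result has arithmetic genus $g$ and two nodes of type (ii). We conclude by Proposition \ref{glueprop}.
\end{proof}

\section{The accessory parameter problem}\label{accsec}
In this section $p>2$. In \S\ref{statesec} we recall the setting of \cite{Bouw}, and the passage between operators and deformation data (\cite[\S 5]{indi}, \cite[\S 2.2]{Bouw}). In \S\ref{solsec} we solve the strong accessory parameter problem, and in \S\ref{logsec} we specialize to logarithmic local monodromy.

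\subsection{Operators and differentials}\label{statesec}
Let $r\geq3$ and $\ba\in\FF_p^r$. From now on, $t_i\in\{0,\ldots,p-1\}$ denotes the representative of $-\alpha_i$, and $\lambda_i=p-1-t_i$. For distinct points $x_1,\ldots,x_r=\infty$ we put
\[
P=\prod_{i<r}(x-x_i),\qquad W=\prod_{i<r}(x-x_i)^{\lambda_i}.
\]
The Fuchsian operators with exponents $\{0,\alpha_i\}$ at $x_i$ for $i<r$, and no other finite singularities, are
\begin{equation}\label{Leq}
L=D^2-\frac{W'}{W}D+\frac BP,\qquad B\in k[x],\quad\deg B\leq r-3.
\end{equation}
The $p$-curvature of $L$ is nilpotent and nonzero if and only if the solutions in $k(x)$ form a space of dimension one over $k(x^p)$ (\cite{Honda}, \cite[\S 1.1]{Bouw}). Suppose that this holds. Let $u$ be the monic polynomial solution of least degree $d$. One calls $L$ {\sl normalized} if $u$ is prime to $P$.

The space $\N_{0,r}(\ba;n)$ parameterizes the normalized operators with exponents $\{-d,-d+\alpha_r\}$ at $\infty$ and strength $n=(p-1)(r-2)-2d$. It is a locally closed subscheme of the space of all $(x_i,B)$, modulo affine changes of $x$. Indeed, on the open set where $L$ is injective on polynomials of degree less than $d$, the equation $L(u)=0$ for a monic $u$ of degree $d$ defines a closed subscheme, on which the coefficients of $u$ are regular functions. The conditions that $u$ be prime to $P$ and that the $p$-curvature be nonzero are open.

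Let $L$ be a point of $\N_{0,r}(\ba;n)$. The Riemann relation $\sum\alpha_i-2d\equiv r-2$ shows that
\begin{equation}\label{seq}
n=\sum_it_i+ps\qquad\text{for some }s\in\ZZ.
\end{equation}
At a nonsingular point the order of $u$ is congruent to $0$ or $1$ modulo $p$, and it is less than $p$ by minimality. So $u$ has simple zeros $z_1,\ldots,z_d$.

For any squarefree $u$ prime to $P$, the residue of $W/u^2$ at $z_j$ is the value of $(W'u'-Wu'')/u'^3$. These residues all vanish if and only if
\begin{equation}\label{Beq}
B=\frac Pu\Big(\frac{W'}{W}u'-u''\Big)
\end{equation}
is a polynomial, that is, if and only if $u$ is a solution of an operator (\ref{Leq}). In that case $uf$ is a solution if and only if $f'\in k(x^p)\cdot W/u^2$. Hence the $p$-curvature is nonzero if and only if
\[
\tau:=-D^{p-1}(W/u^2)\neq0.
\]
The function $W/u^2$ has only double poles without residue in the affine line, and its degree is $p-1+t_r+ps$. Therefore $\tau\in k[x^p]$ and $\deg\tau\leq ps$. In particular, $s\geq0$.

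Define $e_y\geq0$ by $pe_y=\ord_y\tau$ for $y\neq\infty$, and $pe_\infty=ps-\deg\tau$. Then $\sum e_y=s$. The differential
\begin{equation}\label{etaLeq}
\eta_L=\frac{\tau u^2}{W}(\dd x)^{p-1}
\end{equation}
is logarithmic, and
\begin{equation}\label{nLeq}
n_y(\eta_L)=pe_y+\begin{cases}t_i&\text{if }y=x_i,\\ p+1&\text{if }u(y)=0,\\ p-1&\text{otherwise.}\end{cases}
\end{equation}
We say that $L$ has {\sl simple spikes} if the divisor $\sum e_yy$ is reduced and avoids the $x_i$ and the $z_j$. This means that the signature of $\eta_L$ is
\begin{equation}\label{genericeq}
(t_1,\ldots,t_r,\ \underbrace{p+1,\ldots,p+1}_{d},\ \underbrace{2p-1,\ldots,2p-1}_{s}),
\end{equation}
which is the signature denoted by $\boldsymbol\sigma_\ba$ in \cite[\S 4.2]{Bouw}.

\subsection{Solution of the problem}\label{solsec}
We use Dwork's theorem that, for given singularities and exponents, only finitely many operators have nilpotent $p$-curvature (\cite[Corollary 4.2]{Dwork}). It is needed only for the dominance in (b) below.

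\begin{thm}\label{accthm}
Let $p>2$, $r\geq3$ and $\ba\in\FF_p^r$.
\begin{itemize}
\item[(a)] The space $\N_{0,r}(\ba;n)$ is nonempty if and only if $n$ is even, $n\equiv\sum t_i\pmod p$ and $\sum t_i\leq n\leq(p-1)(r-2)$.
\item[(b)] In this case it is smooth of dimension $r-3$, and each of its components dominates $\M_{0,r}$.
\item[(c)] The operators with simple spikes form a dense open subset.
\end{itemize}
\end{thm}

\begin{proof}
(a) The conditions say that $d=((p-1)(r-2)-n)/2$ and the number $s$ of (\ref{seq}) are nonnegative integers. We have seen that this is necessary.

Conversely, suppose that they hold. Then (\ref{genericeq}) is an admissible signature of genus zero. By Theorem \ref{mainthm}, there is a logarithmic differential $\eta$ with this signature. In a coordinate with $x_r=\infty$, it has the shape (\ref{etaLeq}), where $u$ is monic, squarefree, prime to $P$ and of degree $d$, and $0\neq\tau\in k[x^p]$. The equation $\kappa(\eta)=1$ says that $-D^{p-1}(W/u^2)=\tau$. As $\tau$ is a polynomial, $W/u^2$ has no residues. So $u$ is a solution of an operator $L$ of the form (\ref{Leq}), whose $p$-curvature is nonzero because $\tau\neq0$.

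Since $u$ is squarefree, the polynomial solutions of $L$ are the elements of $k[x^p]u$. Thus $u$ has minimal degree and $L$ is normalized. One exponent at $\infty$ is $-d$, and by the Riemann relation the other is $-d+\alpha_r$. Hence $L\in\N_{0,r}(\ba;n)$.

(b) We let $x_1,\ldots,x_{r-1}$ vary freely and order the zeros of $u$. This replaces $\N_{0,r}(\ba;n)$ by a smooth cover of relative dimension two. The cover is open in the scheme defined by the Stieltjes equations
\[
E_j:=\sum_{i<r}\frac{\lambda_i}{z_j-x_i}-\sum_{l\neq j}\frac{2}{z_j-z_l}=0,\qquad j=1,\ldots,d.
\]
It suffices to show that the $\dd E_j$ are linearly independent at each point of the cover. Suppose that $\sum\xi_j\,\dd E_j=0$, and put $\phi=-\sum\xi_j/(x-z_j)$. The coefficient of $\dd x_i$ gives $\lambda_i\phi'(x_i)=0$.

The matrix $(\partial E_j/\partial z_l)$ is symmetric. Therefore the coefficients of the $\dd z_l$ show that $(z_j+\epsilon\xi_j)$ solves the equations over $k[\epsilon]/(\epsilon^2)$, with the $x_i$ fixed. The corresponding polynomial is $u(1+\epsilon\phi)$. It is a solution of an operator (\ref{Leq}) with numerator $B+\epsilon B_1$. By (\ref{Beq}),
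\[
B_1(x_i)=\lambda_iP'(x_i)\phi'(x_i)=0\qquad(i<r).
\]
As $\deg B_1\leq r-3$, we get $B_1=0$, and so $L(u\phi)=0$. But $u\phi$ is a polynomial of degree less than $d$. Hence $\phi=0$ and all $\xi_j$ vanish. This proves smoothness and gives the dimension. Dominance follows because the map to $\M_{0,r}$ has finite fibers.

(c) The condition is clearly open. For a given $L$, let $s'$ be the number of points $y$ with $e_y>0$ which are different from the $x_i$ and $z_j$. Mark these points, together with the $x_i$ and $z_j$. By (\ref{nLeq}), the resulting signature $\bn'$ of $\eta_L$ has $r+d+s'$ entries, and $\sum\lfloor n'_i/p\rfloor=s+d$. By Proposition \ref{smoothprop},
\[
\dim\DD_0(\bn')=r-3-(s-s').
\]
There are finitely many possible $\bn'$, and $L$ is determined by the $x_i$ and $z_j$. So the operators with $s'<s$ form a set of dimension less than $r-3$. The others have simple spikes, and by (b) they are dense.
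\end{proof}

\subsection{Logarithmic local monodromy}\label{logsec}
For $\ba=0$ we obtain the main theorem of \cite{Bouw} without its hypothesis $p>r-2$.

\begin{cor}
Let $p>2$ and $r\geq3$. An integer $d$ is the minimal degree of a polynomial solution of a normalized operator with $r$ singularities, logarithmic local monodromy and nilpotent $p$-curvature if and only if
\[
0\leq d\leq\frac{(p-1)(r-2)}2\qquad\text{and}\qquad2d\equiv2-r\pmod p.
\]
For singularities in general position, all these degrees occur.
\end{cor}

\begin{proof}
The $p$-curvature of such an operator is nonzero (\cite[\S 1.1]{Bouw}), so Theorem \ref{accthm} applies with all $t_i=0$.
\end{proof}

\begin{rem}
The existence statement holds in every genus. Let $2g-2+r>0$, let $n=ps$ be a multiple of $2p$ with $0\leq n\leq(p-1)(2g-2+r)$, and put $2d=(p-1)(2g-2+r)-n$. Then (\ref{genericeq}), with all $t_i=0$, is admissible of genus $g$. By Theorem \ref{mainthm} it is the signature of a deformation datum. The construction of \cite[\S 4.3]{indi} attaches to this datum a nilpotent indigenous bundle with logarithmic monodromy at $x_1,\ldots,x_r$, whose $p$-curvature vanishes to order $p$ at $s$ points and nowhere else. So Mochizuki's locus of nilpotent indigenous bundles of type $(g,r)$ and strength $n$ is nonempty for all these $n$.
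\end{rem}

\end{document}
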